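\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title[Wave equations with quadratic derivative terms]{Recovery of the metric and the full nonlinearity for wave equations with quadratic derivative terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

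\begin{abstract}
We consider the equation $\square_g u+w(x,u,\nabla_g u)=0$, with $w$ quadratic in the gradient, on a globally hyperbolic manifold of dimension at least three with timelike boundary. If $g$ is known, the Neumann-to-Dirichlet map determines $w$ near $u=0$ in the causally accessible region, null forms included. If $g$ is unknown, it determines $(g,w)$ up to a conformal diffeomorphism and a change of the unknown, provided there is no open set on which $w=c(u)g(\nabla_g u,\nabla_g u)$ for small $u$. If $w$ has no lightlike eigendirection, then $(g,w)$ is determined up to isometry. We give counterexamples to the removal of either condition. No convexity of the boundary is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Kurylev, Lassas and Uhlmann \cite{KLU}, the interaction of waves has been used to solve inverse problems for many nonlinear hyperbolic equations. The data are either source-to-solution maps \cite{LUW,WZ,CLOP,FO,FLO,LLPT,CLZ} or boundary measurements \cite{HUZ1,HUZ2,UZ}. For equations quadratic in the gradient, Wang and Zhou \cite{WZ} and Uhlmann and Zhang \cite{UZ} recover the conformal class of the metric under structural assumptions on the first Taylor coefficients of the nonlinearity. Null forms do not contribute to the singularities used there, and they are left undetermined. In this paper we recover the whole nonlinearity, and we identify the assumptions that are needed for the metric.

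Let $M=\R_t\times N$, where $N$ is a compact connected manifold with boundary, of dimension $n\ge2$. Let $g$ be a smooth metric of signature $(-,+,\dots,+)$ such that $\nabla_g t$ is timelike on $M$ and parallel to $\partial_t$ on $\partial M$. Following the flow of $\nabla_g t$ puts $g$ in the usual globally hyperbolic product form. Set $\Sigma=(0,T)\times\partial N$ and consider
\begin{equation}\label{eq_main}
\begin{aligned}
\cE(u):=\square_g u+w(x,u,\nabla_g u)&=0 &&\text{for } t<T,\\
\partial_\nu u&=f &&\text{on }\Sigma,\\
u&=0 &&\text{for } t<0.
\end{aligned}
\end{equation}
We denote the product of covectors by $\ip{\cdot}{\cdot}$ and write
\[
w(x,u,\nabla_g u)=\ip{Q(x,u)\,du}{du},
\]
where $Q(x,s)$ is a symmetric endomorphism of $T_x^*M$, smooth in $(x,s)\in M\times\R$. The null forms correspond to multiples of $\Id$. For small $f\in C_c^\infty(\Sigma)$ there is a unique solution $u^f$, and the Neumann-to-Dirichlet (ND) map is $\Lambda f=u^f|_\Sigma$.

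\subsection{Main results}
We use the standard notation $\le$, $\ll$, $J^\pm$, $I^\pm$ for the causal relations, and $I(p,q)=I^+(p)\cap I^-(q)$. The region that can influence the measurements is
\[
\W=\bigcup_{y^-,y^+\in\Sigma}I(y^-,y^+).
\]
The equality $\Lambda_1=\Lambda_2$ always refers to small data.

\begin{thm}\label{thm_w}
Let $w_1,w_2$ be any two nonlinearities as above on the same $(M,g)$. If $\Lambda_1=\Lambda_2$, then $Q_1=Q_2$ in a neighborhood of $\W\times\{0\}$ in $\W\times\R$.
\end{thm}

We say that $w$ is \emph{linearizable} on an open set $U$ if there are $\delta>0$ and a function $c$ such that $Q(x,s)=c(s)\Id$ for $x\in U$, $|s|<\delta$. In this case Nirenberg's substitution $u\mapsto k(u)$, $k''=ck'$ (see \cite{Kl}), turns the equation into the linear wave equation on $U$. We say that $w$ has a \emph{lightlike eigendirection} at $x$ if some lightlike covector is an eigenvector of $Q(x,s)$ for all $s$ near $0$.

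\begin{thm}\label{thm_g}
Let $(M_j,g_j,w_j)$, $j=1,2$, be as above, with $\partial N_1=\partial N_2$ and $\Lambda_1=\Lambda_2$. Assume that
\begin{equation}\label{assum}
w_1\text{ is not linearizable on any nonempty open subset of }\W_1.
\end{equation}
Then there are a diffeomorphism $\Psi:\W_1\to\W_2$ fixing $\Sigma$ and a smooth function $F(x,s)$ near $\W_1\times\{0\}$ with the following properties. We have $F(x,0)=0$ and $\phi:=F_s(\cdot,0)>0$, and $F(x,s)-s$ vanishes to infinite order on $\Sigma$. After pulling back $(g_2,w_2)$ by $\Psi$,
\begin{equation}\label{eq_gauge}
g_2=\phi^{\frac4{n-1}}g_1,\qquad \cE_1(F(x,u))=\phi^{\frac4{n-1}}F_s(x,u)\,\cE_2(u)
\end{equation}
for every function $u$ whose graph lies in the domain of $F$.

Suppose in addition that $w_1$ has no lightlike eigendirection at any point of $\W_1$, or that $g_1,g_2$ are Ricci flat. Then $\Psi$ is an isometry and $\Psi^*Q_2=Q_1$ near $\W_1\times\{0\}$.
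\end{thm}

Nothing is assumed about $w_2$. The absence of lightlike eigendirections implies (\ref{assum}). It holds, for example, for $w_1=u^k(Zu)^2$ with $k\ge0$ and $Z$ a timelike vector field.

\begin{remark}
A pair $(\Psi,F)$ as above carries solutions to solutions with the same Cauchy data. By finite speed of propagation, its existence implies $\Lambda_1f=\Lambda_2f$ on any compact $K\subset\Sigma$, for all sufficiently small $f$ supported in $K$. Thus (\ref{eq_gauge}) is the exact gauge of the problem.
\end{remark}

Neither of the two conditions on $w_1$ can be dropped.

\begin{thm}\label{thm_ex}
For each $n\ge2$ there are a manifold $N$ with connected boundary, a slab $S\cong\R\times[-1,1]\times\mathbb{T}^{n-1}$ in the interior of $M$, and $T_0>0$ such that the following holds for $T>2T_0$.
\begin{enumerate}[(a)]
\item There are metrics $g_1,g_2$, equal outside $S$, whose ND maps agree for every $w$ vanishing on $S$, but no conformal diffeomorphism $\W_1\to\W_2$ fixes $\Sigma$.
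\item There is a metric $g_1$, flat in $S$, with the following property. If $Q_1$ is independent of $x$ in $S$ and has a lightlike eigendirection there, then there is $(g_2,w_2)$ with $\Lambda_1=\Lambda_2$ such that $\W_1$ and $\W_2$ are not isometric.
\end{enumerate}
In both cases the metrics are independent of $t$, the boundary is strictly null-convex, and $\W_j\supset(T_0,T-T_0)\times N$.
\end{thm}

To compare with \cite{UZ}, expand $w=\mathcal N_0+u\mathcal N_1+u^2\mathcal M+\cdots$. There $n=3$ and the boundary is null-convex. In \cite[Theorem 1.1]{UZ}, the form $\mathcal N_0$ is assumed null, and $\mathcal N_1,\mathcal M$ are recovered modulo null forms. In \cite[Theorem 1.2]{UZ}, the conformal class is recovered when the convexity is strict and, for both equations, $\mathcal N_0,\mathcal N_1$ are null and $\mathcal M$ is not. Theorem \ref{thm_ex}(b) applies to such nonlinearities, so these assumptions do not determine the metric itself. The result of \cite{UZ} also has a version with local data, which we extend in Section \ref{subsec_local}.

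Nathe and S\'a Barreto \cite{NS} recover a compactly supported null form $c(x,u)\Id$ in Minkowski space, for all $u$, from large scattering data; see \cite{Na} for systems. Their proof inverts the light ray transform, which is not available on a general manifold. For nonlinearities without derivatives, Chen, Lu and Zhang \cite{CLZ} prove uniqueness from source-to-solution data, assuming analyticity in $u$ and the absence of cut points. With $w=0$, Theorem \ref{thm_ex}(a) is a counterexample to the linear Lorentzian Calder\'on problem, for which positive results are given in \cite{AFO,ORS}. The examples of Oksanen and Sarkkinen \cite{OS} change the metric outside $\W$. Here the conformal class changes inside $\W$. Part (b) uses the conformal invariance exploited for disjoint data in \cite{LO}.

We linearize at every small solution, an idea used in \cite{SUW,NS}. We then use the interaction of three waves, following \cite{CLOP}, in the Gaussian beam form of \cite{FO,FLO,LLPT}. That such interactions determine the conformal class is due to Feizmohammadi, Lassas and Oksanen \cite{FLO}. We give a direct argument which requires only one of the two equations to be nonlinear. The main difficulty is the zeroth order term of the linearized operator, which the leading interaction does not see. We obtain it by differentiating the first order term with respect to the background solution.

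The paper is organized as follows. In Section \ref{sec_well} we attach a common exterior to the two manifolds. Section \ref{sec_prelim} contains preliminaries, and Section \ref{sec_three} computes the interaction of three waves. We determine the conformal class in Section \ref{sec_conf} and the linearized operators in Section \ref{sec_lin}. Theorems \ref{thm_w} and \ref{thm_g} are proved in Section \ref{sec_proof}, and Theorem \ref{thm_ex} in Section \ref{sec_ex}.

\section{Local well-posedness and the extension}\label{sec_well}

\subsection{Well-posedness}
For $m$ large and $\epsilon_0$ small, let
\[
\cF=\{f\in C_c^\infty(\Sigma):\ \|f\|_{C^m}<\epsilon_0\}.
\]
For $f\in\cF$, problem (\ref{eq_main}) has a unique solution $u^f$. This is proved in \cite[Section 2]{UZ} for $n=3$, and the dimension enters only through the choice of $m$. The same energy estimates show that $u^f$ is smooth, is supported in $J^+(\supp f)$, and depends smoothly on $f$ in each finite-dimensional family. We only vary $f$ in such families.

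Fix $u=u^f$ and expand
\[
\cP(v):=\cE(u+v)=Lv+\tfrac12B(v,v)+\tfrac16C(v,v,v)+\cdots.
\]
With $Q$ and $Q_s=\partial_sQ$ evaluated at $(x,u(x))$, we have
\begin{equation}\label{eq_LBC}
\begin{aligned}
Lv&=\square_gv+2\ip{A}{dv}+Vv,\\
B(v_1,v_2)&=2\ip{Q\,dv_1}{dv_2}+2\ip{b}{d(v_1v_2)}+ev_1v_2,\\
C(v_1,v_2,v_3)&=2\sum_{\mathrm{cyc}}v_3\ip{Q_sdv_1}{dv_2}+2\ip{b'}{d(v_1v_2v_3)}+e'v_1v_2v_3.
\end{aligned}
\end{equation}
Here $A=Q\,du$ and $b=Q_sdu$. We do not need formulas for the other coefficients. Until the end of Section \ref{sec_proof} we assume $\Lambda_1=\Lambda_2$ on $\cF$.

\subsection{Determination on the boundary}
We identify collars of $\Sigma$ by boundary normal coordinates $(y,r)$, $r\ge0$, in which $g_j=dr^2+h_j(r)$.

\begin{lm}\label{lm_bdry}
We have $g_1-g_2=O(r^\infty)$. For each $f\in\cF$ we have $u_1^f-u_2^f=O(r^\infty)$, and the coefficients in (\ref{eq_LBC}) for $j=1,2$ agree to infinite order on $\Sigma$.
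\end{lm}

\begin{proof}
We use the factorization argument of \cite{LU}. Write $L_j=\partial_r^2+k_j\partial_r+K_j$ with $K_j$ tangential. Near a timelike covector $\eta$ of $\Sigma$, such as $dt$, forward solutions are given for a short time by geometric optics. They satisfy $\partial_rv=-\Upsilon_j(r)v$, where $\Upsilon_j$ is a tangential pseudodifferential operator of order one, and microlocally
\[
\Upsilon_j^2-\partial_r\Upsilon_j-k_j\Upsilon_j+K_j=0.
\]
The linearized ND map is a microlocal inverse of $\Upsilon_j(0)$; see \cite[Theorem 3.1]{SY} and \cite[Section 6.3]{UZ}. So $\Upsilon_1(0)$ and $\Upsilon_2(0)$ have the same full symbol. Their principal symbol $\upsilon$ satisfies $\upsilon^2=h_j(0)^{-1}(\eta,\eta)$, hence $h_1(0)=h_2(0)$.

The difference $\Delta=\Upsilon_1-\Upsilon_2$ satisfies
\[
\Upsilon_1\Delta+\Delta\Upsilon_2-\partial_r\Delta-k_1\Delta=(k_1-k_2)\Upsilon_2-(K_1-K_2).
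\]
Expand all symbols in powers of $r$, and give the weight $d-l$ to $r^l$ times a symbol homogeneous of degree $d$. Let $\mathcal S$ be the part of highest weight on the right. The operator $2\upsilon-\partial_r$ is invertible on polynomials in $r$, so the part of highest weight of $\Delta$ is $(2\upsilon-\partial_r)^{-1}\mathcal S$. Therefore
\begin{equation}\label{eq_S}
\sum_{l\ge0}(2\upsilon)^{-l}\partial_r^l\mathcal S|_{r=0}=0.
\end{equation}

Take $f=0$, and suppose $h_1^{-1}-h_2^{-1}=r^la+O(r^{l+1})$ with $l\ge1$. Then $\mathcal S=r^la(\eta,\eta)-\frac l2r^{l-1}\upsilon\tr a$, and (\ref{eq_S}) gives $a=(\tr a)h_1(0)^{-1}$. As $n\ge2$, we get $a=0$. This proves the first claim.

Geometric optics provides linearized solutions with $v(y)=1+o(1)$ and $dv(y)=i\lambda\zeta+O(1)$ as $\lambda\to\infty$, where $i\zeta=i\eta-\upsilon\,dr$. The covectors $\zeta$ fill an open piece of the light cone, so they span $T^*_yM$. In particular the set $\mathcal R=\{(y,u_1^f(y)):y\in\Sigma,f\in\cF\}$ is open in $\Sigma\times\R$. Suppose that $Q_1-Q_2=r^lQ^{(l)}+O(r^{l+1})$ over $\mathcal R$, with $l\ge0$. The solutions have the same Cauchy data, so the equations give $u_1^f-u_2^f=O(r^{l+2})$. Hence $\mathcal S=-2ir^l\ip{Q^{(l)}du_1^f}{\zeta}$, unless this expression vanishes. In either case (\ref{eq_S}) yields
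\[
Q^{(l)}(y,u_1^f(y))\,du_1^f(y)=0,\qquad f\in\cF.
\]
Differentiate in $f$ in the direction of the Neumann data of $v$. The leading term in $\lambda$ gives $Q^{(l)}\zeta=0$, so $Q^{(l)}=0$ on $\mathcal R$. The lemma follows by induction.
\end{proof}

\subsection{Extension}
Let $\Omega_j=(0,T)\times N_j$ and $E=\Sigma\times(-\infty,0)_r$, and glue them to obtain $X_j=\Omega_j\cup E$. On $E$ we use the metric $dr^2+h(r)$. Here $h$ extends $h_1$ smoothly, stays uniformly close to $h_1(0)$, and equals $h_1(0)$ for $r\le-1$. By Lemma \ref{lm_bdry}, both extended metrics are smooth. The continuous, piecewise smooth function $t$ increases at a uniform rate along causal curves, so its level sets are Cauchy surfaces. We will use only the following properties.
\begin{enumerate}
\item[(X1)] The manifolds $X_j$ are globally hyperbolic. Each point of $E$ lies on a timelike curve in $E$ that is inextendible in both of them.
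\item[(X2)] For compact $K\subset X_i$ and $K'\subset X_j$, the set $J_i^+(K)\cap J_j^-(K')\cap\overline E$ is compact.
\end{enumerate}
From now on causal relations refer to $X_j$. We put
\[
D_j=I^+(E)\cap I^-(E)=\W_j\cup E.
\]
The equality follows by cutting a timelike curve at its last or first point on $\Sigma$. The set $D_j$ is causally convex, and each of its components meets $E$.

For each fixed $f\in\cF$, Lemma \ref{lm_bdry} allows us to extend $L_j,B_j,C_j$ smoothly to $X_j$, keeping the form (\ref{eq_LBC}), so that they do not depend on $j$ in $E$.

\section{Preliminaries and the asymptotic expansion}\label{sec_prelim}

\subsection{Rays}
A lightlike direction $\alpha$ at a point $x_\alpha\in E$ defines an \emph{incoming ray} $\gamma^+_\alpha$ and an \emph{outgoing ray} $\gamma^-_\alpha$. These are the closed future and past halves of the geodesic through $\alpha$. The same $\alpha$ defines rays in $X_1$ and in $X_2$. By global hyperbolicity, the relation $p\in\gamma_\alpha^\pm$ is closed in $(\alpha,p)$.

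A nontrivial null geodesic segment is \emph{optimal} if it ends strictly before the first cut point. We recall the following facts; see \cite[Chapter 9]{BEE} and \cite[Section 2]{KLU}.
\begin{enumerate}
\item[(G1)] An optimal segment is the only causal curve between its endpoints.
\item[(G2)] Optimality is symmetric in the endpoints and stable under small perturbations.
\item[(G3)] If $p<q$ and $p\not\ll q$, then $p$ and $q$ are joined by a null geodesic, and every proper subsegment of such a geodesic is optimal.
\end{enumerate}
Let $S^-(p)$ be the set of $\alpha$ such that $\gamma_\alpha^+$ passes through $p$ and is optimal from $x_\alpha$ to $p$. Define $S^+(p)$ in the same way with outgoing rays. Then we also have
\begin{enumerate}
\item[(G4)] If $x\in E$ and $x\ll p$, there is $\alpha\in S^-(p)$ with $x\ll x_\alpha$ within $E$. The time reversed statement holds for $S^+(p)$.
\item[(G5)] If $\alpha\in S^-(p)$ and $\beta\in S^+(p)$ lie on different geodesics, then $\gamma_\alpha^+\cap\gamma_\beta^-=\{p\}$. If $\alpha,\alpha'\in S^-(p)$ lie on different geodesics, then $p$ is the earliest point of $\gamma_\alpha^+\cap\gamma_{\alpha'}^+$, and similarly for $S^+(p)$.
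\end{enumerate}
For (G4), follow the curve in (X1) from $x$ until it reaches $\partial I^-(p)$, and apply (G3). If the point reached is $p$, take any short null segment. For (G5), any other common point of the excluded kind would give a broken causal curve contradicting (G1). By (G2) and (G4), for $p\in D_j$ the directions at $p$ of the rays in $S^\pm(p)$ form nonempty open sets.

\subsection{Asymptotic expansion}
Fix $f\in\cF$, and let $G$ be the retarded inverse of $L$ on $X=X_j$; see \cite[Chapter 3]{BGP}. For $f_1,f_2,f_3\in C_c^\infty(E)$, the formal solution of $\cP(v)=\sum\epsilon_kf_k$ has the multilinear coefficients
\begin{equation}\label{eq_vI}
v_k=Gf_k,\quad v_{kl}=-GB(v_k,v_l),\quad v_{123}=-G\Big(C(v_1,v_2,v_3)+\sum_{\mathrm{cyc}}B(v_{12},v_3)\Big).
\end{equation}

\begin{lm}\label{lm_glue}
The restrictions of the functions (\ref{eq_vI}) to $E$ do not depend on $j$.
\end{lm}

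\begin{proof}
By multilinearity we may take the $f_k$ real. Let $v_I$ denote these functions for $j=1$, and set
\[
f(\epsilon)=f+\sum_I\epsilon^I\partial_\nu v_I|_\Sigma,\qquad v_I^{(j)}=\partial_\epsilon^Iu_j^{f(\epsilon)}\big|_{\epsilon=0}.
\]
By (X2) and finite speed of propagation, the data $\partial_\nu v_I$ may be treated as compactly supported. The functions $v_I^{(j)}$ solve in $\Omega_j$ the linear equations behind (\ref{eq_vI}), with Neumann data $\partial_\nu v_I$. Thus $v_I^{(1)}=v_I$, and $v_I^{(2)}$ has the same Cauchy data because $\Lambda_1=\Lambda_2$. Glue $v^{(2)}_I$ in $\Omega_2$ to $v_I$ in $E$. The results are $C^1$ solutions of the equations on $X_2$ with past compact support. By uniqueness they are the functions (\ref{eq_vI}) for $j=2$.
\end{proof}

Let $f_0\in C_c^\infty(E)$, and let $v_0=G^tf_0$ be the advanced solution for the transpose $L^t$. By Lemma \ref{lm_glue}, the \emph{interaction integral}
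\begin{equation}\label{eq_I}
\cI=-\int f_0v_{123}\,dV_g=\int v_0\Big(C(v_1,v_2,v_3)+\sum_{\mathrm{cyc}}B(v_{12},v_3)\Big)dV_g
\end{equation}
does not depend on $j$.

\subsection{Gaussian beams}
We use the standard construction; see \cite[Section 4]{FO} and \cite[Section 3]{FLO}. Let $\gamma=\gamma_\alpha^+$ have any affine parametrization, of either orientation. There are sources $f_\lambda$, supported as close to $x_\alpha$ as we wish and depending only on $L|_E$, such that
\[
Gf_\lambda=e^{i\lambda\psi}a_\lambda+O(\lambda^{-\infty}),\qquad a_\lambda\sim a_0+\lambda^{-1}a_1+\cdots,
\]
in $C^\infty$ on compact sets. On $\gamma$ we have $\psi=0$ and $d\psi=\dot\gamma^\flat$. Locally $\operatorname{Im}\psi\ge c\operatorname{dist}(\cdot,\gamma)^2$ on $\supp a_\lambda$. Beyond a short initial piece of $\gamma$, we have $a_0\ne0$ on $\gamma$, and to infinite order on $\gamma$,
\begin{equation}\label{eq_tr}
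\ip{d\psi}{d\psi}=0,\quad \mathcal Ta_0=0,\quad i\mathcal Ta_{k+1}=-La_k,\qquad \mathcal T=2\ip{d\psi}{d\,\cdot}+\square_g\psi+2\ip{A}{d\psi}.
\end{equation}
The same holds for $G^t$ and outgoing rays, with $-A$ in place of $A$.

\begin{lm}\label{lm_lin}
\begin{enumerate}[(a)]
\item The sets $\gamma_\alpha^\pm\cap E$ do not depend on $j$. In particular, two directions over $E$ lie on the same geodesic in $X_1$ if and only if they do in $X_2$.
\item For $p\in\W_j$, the map $f\mapsto(u_j^f(p),du_j^f(p))$ has surjective derivative at each $f\in\cF$.
\end{enumerate}
\end{lm}

\begin{proof}
Up to its initial piece, the ray is the set where the beam is not $O(\lambda^{-\infty})$. So (a) follows from Lemma \ref{lm_glue}. For (b), the real and imaginary parts of a beam in $\Omega_j$ are derivatives of $u_j^f$ in the direction of their Neumann data. Suppose that $cv(p)+dv(p)(Z)=0$ for all beams $v$. Then $\xi(Z)=0$ for an open set of lightlike $\xi$, so $Z=0$ and $c=0$.
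\end{proof}

\section{The nonlinear interaction of three waves}\label{sec_three}

In this section we consider one equation and fix $u=u^f$. For an interior point $p$ of $\Omega$, we say that $(p,s)$ has
\begin{itemize}
\item \emph{type I} if $Q(p,s)$ is not a multiple of $\Id$;
\item \emph{type II} if $Q=c\,\Id$ near $(p,s)$ and $d_xc(p,s)\neq0$;
\item \emph{type III} if $Q=c\,\Id$ and $d_xc=0$ near $(p,s)$.
\end{itemize}
These conditions are open, and the points that have a type are dense.

\subsection{Removing the null form}\label{subsec_null}
Suppose that $(p,u(p))$ has type II or III. Let $\chi$ be a cutoff with small support, equal to $1$ near $p$, and set
\[
\tilde v=K(x,v)=\int_0^v\exp\Big(\chi(x)\int_0^\tau c(x,u(x)+s)\,ds\Big)d\tau,\qquad \tilde\cP(\tilde v)=K_v\,\cP(v).
\]
This changes neither $L$ nor the solution in $E$, so it does not change $\cI$. Near $p$ we have $K_{vv}=cK_v$, and the chain rule gives
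\[
\tilde\cP(\tilde v)=\square_g\tilde v+2\Big\langle A-\int_0^v(d_xc)(x,u+s)\,ds,\ d\tilde v\Big\rangle+\tilde h(x,\tilde v)
\]
with a smooth function $\tilde h$. So near $p$ the new operators have the form (\ref{eq_LBC}), with
\[
Q=Q_s=0,\qquad b=-(d_xc)(x,u),
\]
and new coefficients $b',e,e'$. In type III the substitution is Nirenberg's, up to an affine change, and $\tilde\cP$ is linear near $p$.

We define the \emph{order} of $p$, for the given $f$, as follows. It is $2$ in type I and $-\infty$ in type III. In type II it is $1$ if the new coefficient $b'$ is nonzero at $p$, and $0$ if $b'$ vanishes near $p$. Each of these conditions is open in $p$. The points of order $0$ or $1$ are dense among those of type II.

\subsection{The leading term}
Let $\xi,\omega\in T_p^*X$ be lightlike with $\ip\xi\omega=-\frac12$, and let $\eta$ be a unit covector orthogonal to both. The covectors
\[
\xi(\theta)=\xi+\theta\eta+\theta^2\omega,\qquad\theta\in\R,
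\]
are lightlike, and $\ip{\xi(\theta)}{\omega}=-\frac12$. Every lightlike direction other than that of $\omega$ arises in this way for some $\eta$ and $\theta$. For distinct $\theta_1,\theta_2,\theta_3$ put
\[
\xi_k=\xi(\theta_k),\qquad \pi_k=\prod_{l\neq k}(\theta_k-\theta_l),\qquad\zeta_k=\xi_k/\pi_k.
\]
The sum of the $\zeta_k$ is the second divided difference of $\xi(\theta)$. Hence
\begin{equation}\label{eq_res}
\zeta_1+\zeta_2+\zeta_3=\omega,\qquad |\zeta_1+\zeta_2|_g^2=\frac1{\pi_3},\qquad \frac{\zeta_1+\zeta_2}{|\zeta_1+\zeta_2|_g^2}=\pi_3\omega-\xi_3.
\end{equation}

\begin{pp}\label{pp_three}
Let $v_1,v_2,v_3$ be beams along incoming rays on three different geodesics, and let $v_0$ be a beam along an outgoing ray.
\begin{enumerate}[(a)]
\item If every common point of the four rays is an interior point of $\Omega$ of order $-\infty$, then $\cI=O(\lambda^{-\infty})$.
\item Suppose that $p$ is the only common point and has order $m\ge0$. Suppose that $d\psi_0(p)=-\omega$ and $d\psi_k(p)=\zeta_k$. Then
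\[
\cI=\lambda^{m-\frac{n+1}2}\Big(c_\psi\,\sigma(\theta_1,\theta_2,\theta_3)\prod_{k=0}^3a_{k,0}(p)+o(1)\Big),
\]
where $a_{k,0}$ is the leading amplitude of $v_k$, and $c_\psi\ne0$ depends only on $g$ and the phases. If $m=2$, then $\pi_1\pi_2\pi_3\sigma$ is a polynomial whose value at $0$ is $-12\ip{Q\xi}{\xi}^2$. If $m\le1$, then $\sigma$ is a polynomial of degree at most two. In all cases, for an open dense set of $(\xi,\omega)$ we have $\sigma\not\equiv0$ for every $\eta$.
\end{enumerate}
\end{pp}

\begin{proof}
The function $B(v_1,v_2)$ is $O(\lambda^{-\infty})$ away from the locally finite set $\gamma_1\cap\gamma_2$. Near this set $|d\psi_1+d\psi_2|_g^2\ne0$, since the sum of two independent lightlike covectors is not lightlike. So we can solve for the amplitudes of $v_{12}$ by successive division, as in \cite{LLPT}. Modulo $O(\lambda^{-\infty})$, the function $v_{12}$ is $e^{i\lambda(\psi_1+\psi_2)}$ times a classical amplitude supported near $\gamma_1\cap\gamma_2$. Its leading part is
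\begin{equation}\label{eq_v12}
\lambda^{-2}|d\psi_1+d\psi_2|_g^{-2}B(v_1,v_2).
\end{equation}
Thus only small neighborhoods of the finitely many common points contribute to (\ref{eq_I}). In (a), we make $B=C=0$ there by Section \ref{subsec_null}.

In (b), the phase $\sum\psi_k$ is stationary at $p$ by (\ref{eq_res}), and its imaginary part has positive definite Hessian. We apply stationary phase \cite[Theorem 7.7.5]{H}, after the substitution of Section \ref{subsec_null} if $m\le1$. From (\ref{eq_LBC}), (\ref{eq_res}) and (\ref{eq_v12}), for $m=2$ we get
\[
\pi_1\pi_2\pi_3\,\sigma=\sum_{\mathrm{cyc}}\Big(4\ip{Q\xi_1}{\xi_2}\ip{Q(\pi_3\omega-\xi_3)}{\xi_3}-2\pi_3\ip{Q_s\xi_1}{\xi_2}\Big).
\]
For $m=1$ we get $\sigma=2i\ip{b'}{\omega}$. For $m=0$ we get
\begin{align*}
\sigma&=e'-4\ip b\omega\sum_k\ip{b}{\pi_k\omega-\xi_k}\\
&=e'+4\ip b\omega\big\langle b,\ 3\xi+(\theta_1+\theta_2+\theta_3)\eta+(\theta_1\theta_2+\theta_2\theta_3+\theta_3\theta_1)\omega\big\rangle.
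\end{align*}
So $\sigma\not\equiv0$ as soon as $\ip{Q\xi}\xi$, $\ip{b'}\omega$ or $\ip b\omega$, respectively, is nonzero. These conditions are dense, since a quadratic form vanishing on an open piece of the light cone is a multiple of the metric.
\end{proof}

\section{Determination of the conformal class}\label{sec_conf}

Let $\cA_j$ be the closure in $D_j$ of the union of $E$ and the set of points of $\W_j$ that have order $\ge0$ for some $f\in\cF$. By Lemma \ref{lm_lin}(b), the map $(x,f)\mapsto(x,u_j^f(x))$ is open. So a point of $D_j\setminus\cA_j$ has order $-\infty$ for every $f$. Taking $f=0$, we see that (\ref{assum}) implies $\cA_1=D_1$. The next two statements do not use (\ref{assum}). In them $\{i,j\}=\{1,2\}$.

\begin{lm}\label{lm_meet}
Let $p\in\cA_i$, $\alpha\in S_i^-(p)$ and $\beta\in S_i^+(p)$, and let $\gamma^+_{\alpha'}$ be any incoming ray through $p$. Then, in $X_j$, the rays $\gamma_\alpha^+,\gamma^+_{\alpha'},\gamma_\beta^-$ have a common point in $\cA_j$.
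\end{lm}

\begin{proof}
The conclusion is preserved under limits of $(\alpha,\alpha',\beta)$, since the common points stay in a compact subset of $D_j$. By (G2), we may therefore perturb $p$ and the three directions at $p$. If $p\in E$, we use Lemma \ref{lm_lin}(a). Otherwise we may assume that $p$ has order $\ge0$ for some $f$. We may also assume that the directions are $\xi$, $\xi(\theta_*)$ and $\omega$, with $\sigma\not\equiv0$.

Choose distinct $\theta_1,\theta_2,\theta_3$ near $0,\theta_*,0$ with $\sigma\neq0$. By (G5), $p$ is the only common point of the four corresponding rays in $X_i$. So $\cI$ is not $O(\lambda^{-\infty})$, by Proposition \ref{pp_three}(b). The incoming rays lie on different geodesics in $X_j$ as well. By Proposition \ref{pp_three}(a), the four rays meet in $\cA_j$. Now pass to the limit.
\end{proof}

\begin{pp}\label{pp_homeo}
There is a homeomorphism $\Psi:\cA_1\to\cA_2$, equal to the identity on $E$, such that $S_1^\pm(p)=S_2^\pm(\Psi(p))$.
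\end{pp}

\begin{proof}
Let $p\in\cA_i$. Take $\alpha_1,\alpha_2\in S_i^-(p)$ and $\beta\in S_i^+(p)$ with three different directions at $p$, and let $p'\in\cA_j$ be a common point of their rays in $X_j$. If $p'\in E$, then $p'=p$ by Lemma \ref{lm_lin}(a) and (G5). So $p'$ is not one of the base points.

\emph{Step 1: $x_{\alpha_k}\not\ll p'$.} Suppose that $x_{\alpha_k}\ll p'$. By (G4) there is $\alpha'\in S_j^-(p')$ with $x_{\alpha_k}\ll x_{\alpha'}$ within $E$. There is also $\beta'\in S^+_j(p')$ with $x_{\beta'}\le x_\beta$ within $E$. This follows from (G4) if $p'\ll x_\beta$, and from (G3) otherwise. Lemma \ref{lm_meet}, applied at $p'$, gives a point $p''\in X_i$ on the rays of $\alpha',\alpha_k,\beta'$. Since $x_{\alpha_k}\ll x_{\alpha'}\le p''$, the point $p''$ comes strictly after $p$ on $\gamma^+_{\alpha_k}$. Since $p''\le x_{\beta'}\le x_\beta$, we obtain a second causal curve from $p$ to $x_\beta$. This contradicts (G1).

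\emph{Step 2: $p'\not\ll x_\beta$.} Otherwise there is $\beta'\in S_j^+(p')$ with $x_{\beta'}\ll x_\beta$ within $E$. By Step 1 and (G3), moving $\alpha_1$ slightly forward along its ray gives an element of $S_j^-(p')$. So Lemma \ref{lm_meet} gives $p''\in X_i$ on the rays of $\alpha_1,\alpha_2,\beta'$. By (G5) we have $p\le p''\le x_{\beta'}\ll x_\beta$, which again contradicts (G1).

\emph{Step 3: construction of $\Psi$.} By (G2), Steps 1 and 2 remain valid when the base points are moved slightly away from $p$ along the geodesics. Then (G3) shows that $\alpha_1,\alpha_2\in S_j^-(p')$ and $\beta\in S^+_j(p')$. By (G5), the point $p'$ is determined by $\alpha_1,\alpha_2$, so it does not depend on $\beta$. It is then also determined by any two admissible choices of $\beta$ with different directions, so it does not depend on $\alpha_1,\alpha_2$. We obtain a map $p\mapsto p'$ with $S_i^\pm(p)\subset S_j^\pm(p')$. By (G5), the maps for $i=1$ and $i=2$ are inverse to each other. Let $\Psi$ be the first one.

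If $\alpha\in S^-_1(p)$ and $\beta\in S_1^+(p)$ lie on different geodesics, then (G5) gives
\begin{equation}\label{eq_Psi}
\gamma_\alpha^+\cap\gamma_\beta^-=\{\Psi(p)\}\quad\text{in }X_2.
\end{equation}
So $\Psi$ is the identity on $E$, by Lemma \ref{lm_lin}(a). Locally $\alpha$ and $\beta$ can be chosen to depend smoothly on $p$. Then (\ref{eq_Psi}) and compactness show that $\Psi$ is continuous. The same holds for its inverse.
\end{proof}

\begin{pp}\label{pp_conf}
Under (\ref{assum}), the map $\Psi$ is a conformal diffeomorphism $D_1\to D_2$.
\end{pp}

\begin{proof}
We have $\cA_1=D_1$, so $\cA_2$ is open by invariance of domain. It is also closed in $D_2$ and contains $E$. Hence $\cA_2=D_2$. The two geodesics in (\ref{eq_Psi}) depend smoothly on $p$ and are not tangent. The implicit function theorem, applied to two suitable coordinates, shows that $\Psi$ is smooth, and so is $\Psi^{-1}$. Near $p$, the map $\Psi$ sends each ray in $S_1^-(p)$ into a null geodesic. Thus $\Psi^*g_2$ vanishes on an open piece of the light cone of $g_1$, and is a multiple of $g_1$. The factor is positive because $n\ge2$.
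\end{proof}

\section{Determination of the linearized operators}\label{sec_lin}

We now treat Theorems \ref{thm_w} and \ref{thm_g} together. In the first case $X_1=X_2$ and we let $\Psi$ be the identity. In the second we pull back by the map of Proposition \ref{pp_conf}. Write $g=g_1$, $D=D_1$, $\W=\W_1$ and $g_2=\phi^{4/(n-1)}g$, so that $\phi=1$ on $E$. We replace the second operator by
\begin{equation}\label{eq_second}
\phi^{\frac4{n-1}}\cE_2(u)=\square_gu+2\ip{d\log\phi}{du}+\ip{Q_2du}{du}.
\end{equation}
This does not affect sources in $E$, and Section \ref{sec_three} applies without change. With $u_j=u_j^f$, the first order coefficients on $\W$ are now
\[
A_1=Q_1du_1,\qquad A_2=Q_2du_2+d\log\phi.
\]

\begin{pp}\label{pp_conj}
For each $f\in\cF$ there is a smooth $\rho>0$ on $D$, equal to $1$ on $E$, such that $L_1(\rho v)=\rho L_2v$ for all $v$. For $f=0$ we have $\rho=\phi$.
\end{pp}

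The proof occupies the rest of this section. We call $(p,f)$ \emph{regular} if $p$ is an interior point of $\W$ that has an order for both equations. Regular pairs are dense. Indeed, by Lemma \ref{lm_lin}(b) we can choose $f'$ so that both maps $(x,\epsilon)\mapsto(x,u_j^{f+\epsilon f'}(x))$ are local diffeomorphisms at $(p,0)$. We first perturb $(x,\epsilon)$ so that both images have a type, and then perturb $x$.

\subsection{The first order terms}

\begin{lm}\label{lm_closed}
At a regular pair the two orders agree. For every $f\in\cF$, the form $A_2-A_1$ is closed on $D$.
\end{lm}

\begin{proof}
By continuity it suffices to work near a regular pair $(p,f)$. Fix smooth local families of optimal incoming and outgoing rays. They are indexed by a point $x$ near $p$ and a direction $\xi$, respectively $\omega$, at $x$. We choose them so that $\sigma_j\not\equiv0$ whenever the order for the $j$th equation is finite. Proposition \ref{pp_three} applies for all small distinct $\theta_k$. Since $\cI$ does not depend on $j$, the orders agree. If they are $-\infty$, then $Q_jdu_j=c_j(u_j)du_j$ is closed near $p$, and we are done.

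Suppose that the order is finite. Beams with the same source have the same phase for $j=1,2$. By (\ref{eq_tr}), the ratios of their leading amplitudes at $x$ are
\[
k^-(x,\xi)=\exp\int(A_2-A_1),\qquad k^+(x,\omega)=\exp\Big(-\int(A_2-A_1)\Big),
\]
where we integrate along the ray from its base point to $x$. Therefore
\begin{equation}\label{eq_ratio}
\sigma_1\,k^+(x,\omega)\prod_{l=1}^3k^-(x,\xi(\theta_l))=\sigma_2.
\end{equation}

If the order is $2$, multiply by $\pi_1\pi_2\pi_3$ and let $\theta_l\to0$. We get
\[
\ip{Q_1\xi}{\xi}^2\,k^+(x,\omega)\,k^-(x,\xi)^3=\ip{Q_2\xi}{\xi}^2.
\]
So $k^+$ does not depend on $\omega$.

If the order is $0$ or $1$, freeze $\theta_2,\theta_3$ in (\ref{eq_ratio}). It follows that $k^-(x,\xi(\theta))=P_2(\theta)/P_1(\theta)$ with coprime polynomials $P_j$. By (\ref{eq_ratio}), the product $P_j(\theta_1)P_j(\theta_2)P_j(\theta_3)$ divides $\sigma_j$, which has degree at most two. So the $P_j$ are constant. Since $\xi$ and $\eta$ are arbitrary, $k^-$ is locally independent of $\xi$.

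In both cases one of $k^\pm$ is a function of $x$ alone. Differentiating along the rays gives $A_2-A_1=\mp d\log k^\pm$ on an open set of lightlike vectors, and these span.
\end{proof}

The closed form $\mathfrak a=A_2-A_1-d\log\phi$ vanishes on $E$ and is supported in $J^+(\supp f)$. It extends by zero to a closed form on $I^-(E)\subset X_1$. Choose a timelike vector field on $X_1$ tangent to $\Sigma$. Its past integral curves from $I^-(E)$ stay in $I^-(E)$ and leave $J^+(\supp f)$. Integration along them gives a primitive of $\mathfrak a$ that vanishes on $E$. We denote it by $\log(\rho/\phi)$. Then $\rho$ is smooth in $(x,f)$, equals $\phi$ for $f=0$, and
\begin{equation}\label{eq_W}
d\log\rho=A_2-A_1,\qquad \rho^{-1}L_1\rho=L_2+W.
\end{equation}
Here $W$ is a smooth function of $(x,f)$ that vanishes on $E$. It remains to show that $W=0$.

\subsection{Varying the background}
Let $p$ be an interior point of $\W$, and fix a local family of incoming rays indexed by $(x,\xi)$ as above. Put
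\[
R(x,\xi)=-\frac12\int W(\gamma(\tau))\,d\tau,\qquad\text{so that}\qquad W=-2HR.
\]
The integral runs from the base point to $x$, where $\dot\gamma^\flat=\xi$, and $H$ is the geodesic vector field on lightlike covectors.

Let $v^{(1)}$ and $v=v^{(2)}$ be the beams along $\gamma$ for $L_1$ and $L_2$ with the same source. Write $v^{(1)}=\rho(v+z)$. Then $v+z$ is the beam for $L_2+W$, and (\ref{eq_tr}) gives
\begin{equation}\label{eq_z}
z=(i\lambda)^{-1}e^{i\lambda\psi}(z_1+O(\lambda^{-1})),\qquad z_1=Ra_0\ \text{ on }\gamma.
\end{equation}
By Lemma \ref{lm_glue} the two beams have the same Neumann data. A dot denotes the derivative in $f$ in this direction, extended complex linearly, so that $\dot u_j=v^{(j)}$. Let $\mu=\dot\rho/\rho$ and $b_j=(\partial_sQ_j)du_j$. Differentiating the first identity in (\ref{eq_W}) gives
\[
d\mu=(Q_2-\rho Q_1)dv+(b_2-\tilde b)v-\rho Q_1dz-z\tilde b,\qquad \tilde b=\rho b_1+Q_1d\rho.
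\]
The right side is closed. The terms of order $\lambda^2$ in its differential give $\xi\wedge(Q_2-\rho Q_1)\xi=0$. In particular $\ip{(Q_2-\rho Q_1)\xi}{\xi}=0$ on an open piece of the cone. Hence
\begin{equation}\label{eq_c}
Q_2(x,u_2)=\rho\,Q_1(x,u_1)+c\,\Id
\end{equation}
with a smooth function $c$ of $(x,f)$. With $\ell=b_2-\tilde b-dc$, we now have
\begin{equation}\label{eq_mu}
d(\mu-cv)=v\ell-\rho Q_1dz-z\tilde b.
\end{equation}
By (\ref{eq_z}), the leading amplitude of the right side on $\gamma$ is $a_0(\ell-\rho RQ_1\xi)$. Applying $d$ again, we find
\begin{equation}\label{eq_ell}
\xi\wedge\big(\ell-\rho R(x,\xi)Q_1\xi\big)=0.
\end{equation}
This holds for all $(x,\xi)$ in the family and all $f\in\cF$.

\subsection{The zeroth order terms}

\begin{lm}\label{lm_W}
If $(p,u_1(p))$ has type I or II for $Q_1$, then $W(p)=0$.
\end{lm}

\begin{proof}
\emph{Type II.} Here $Q_1=c_1\Id$. Then (\ref{eq_ell}) says that $\xi\wedge\ell=0$ for an open set of lightlike $\xi$, so $\ell=0$ near $p$. Adding $d(\rho c_1z)$ to (\ref{eq_mu}), we see that $\rho z\,(d_xc_1)(x,u_1)$ is closed. By (\ref{eq_z}), this gives $R\,\xi\wedge d_xc_1=0$. So $R=0$ near $p$, and $W=-2HR=0$.

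\emph{Type I.} Shrink the family so that $\ip{Q_1\xi}\xi\ne0$. By (\ref{eq_ell}), the covector $\ell-\rho RQ_1\xi$ is orthogonal to $\xi$, that is,
\begin{equation}\label{eq_R}
R(x,\xi)=\frac{\ip\ell\xi}{\rho\ip{Q_1\xi}\xi}.
\end{equation}
We compute $\dot W$ on $\gamma$ in two ways.

First, differentiate the second identity in (\ref{eq_W}) and apply it to the function $1$:
\[
\dot W=\rho^{-1}B_1(v^{(1)},\rho)-B_2(v,1)+\square_g\mu+2\ip{A_2}{d\mu}.
\]
The first two terms add up to $2\ip{\tilde b-b_2}{dv}+O(1)$. Since $L_2v=0$, the part $cv$ of $\mu$ contributes $2\ip{dc}{dv}+O(1)$. By (\ref{eq_mu}) and (\ref{eq_R}), the part $\mu-cv$ contributes $i\lambda a_0\ip{\xi}{\ell-\rho RQ_1\xi}+O(1)=O(1)$. Thus
\begin{equation}\label{eq_Wdot}
\dot W=-2i\lambda a_0\ip\ell\xi+O(1)\quad\text{on }\gamma,\qquad\xi=\dot\gamma^\flat.
\end{equation}

Second, $Q_1$ is not a multiple of $\Id$, so (\ref{eq_c}) expresses $\rho$ and $c$ locally as smooth functions of $(x,u_1,u_2)$. By (\ref{eq_R}), $R(x,\xi')$ is then a smooth function of $(x,\xi',u_1,u_2,du_1,du_2)$. Therefore
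\[
\dot R(x,\xi')=e^{i\lambda\psi}\big(\lambda R_1(x,\xi')+R_0(x,\xi')+O(\lambda^{-1})\big),
\]
and this expansion may be differentiated. For $x\in\gamma$ and all lightlike $\xi'$ near $\xi$ we obtain
\[
-\tfrac12\dot W=H\dot R=i\lambda^2\ip\xi{\xi'}R_1+\lambda\big(HR_1+i\ip\xi{\xi'}R_0\big)+O(1).
\]
By (\ref{eq_Wdot}) the coefficient of $\lambda^2$ vanishes. So $R_1(x,\xi')=0$ for $x\in\gamma$ and $\xi'$ not parallel to $\xi$, and then for $\xi'=\xi$ by continuity. At $\xi'=\xi$ the field $H$ differentiates along $\gamma$, so the coefficient of $\lambda$ vanishes there too. Comparing with (\ref{eq_Wdot}), we get $\ip\ell\xi=0$. This holds for every ray of the family. Hence $R=0$ by (\ref{eq_R}), and $W=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pp_conj}]
At a regular pair of order $-\infty$, Nirenberg's substitution shows that $L_1$ is locally conjugate to $\square_g$, and $L_2$ to $\square_g-\phi^{-1}\square_g\phi$. So $W=\phi^{-1}\square_g\phi$ there. By Lemma \ref{lm_W} and density,
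\[
W\,(W-\phi^{-1}\square_g\phi)=0\quad\text{on }\W\times\cF.
\]
If $\phi=1$, this completes the proof. Under (\ref{assum}), for a dense set of $p$ there is some $f$ to which Lemma \ref{lm_W} applies. For such $p$, the continuous function $f\mapsto W(p)$ on the convex set $\cF$ takes at most two values, and one of them is $0$. So it vanishes identically, and $W=0$.
\end{proof}

\section{The proofs of Theorems \ref{thm_w} and \ref{thm_g}}\label{sec_proof}

\subsection{The change of the unknown}
Let $\dot u_j$ be the derivatives of $u_j^f$ in any direction $f'\in C_c^\infty(\Sigma)$. By Proposition \ref{pp_conj}, the function $\dot u_1-\rho\dot u_2$ is annihilated by $L_1$ and has zero Cauchy data on $\Sigma$. Its extension by zero to $E$ is a solution on the globally hyperbolic set $D$, supported in $J^+(\supp f')$. Hence
\begin{equation}\label{eq_dot}
\dot u_1=\rho\,\dot u_2\quad\text{on }\W\times\cF.
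\end{equation}

Fix $p\in\W$. By Lemma \ref{lm_lin}(b), there is a finite-dimensional space of data on which $f\mapsto(u_2^f(p),du_2^f(p))$ is a submersion at $0$. By (\ref{eq_dot}), for $x$ near $p$ and small $f$, the value $u_1^f(x)$ is constant on the local level sets of $f\mapsto u_2^f(x)$. So
\[
u_1^f(x)=F(x,u_2^f(x))
\]
with $F$ smooth near $(p,0)$. The germ of $F$ does not change when the space of data is enlarged. So these germs define a function near $\W\times\{0\}$. We have $F(x,0)=0$, and $F_s(x,0)=\phi$ by (\ref{eq_dot}). By Lemma \ref{lm_bdry}, $F-s$ vanishes to infinite order on $\Sigma$.

By (\ref{eq_second}), the difference of the two sides of the second identity in (\ref{eq_gauge}) is a quadratic polynomial in $du$, with coefficients depending on $(x,u)$. It vanishes on the $1$-jets of the solutions $u_2^f$, which fill a neighborhood of zero. So it vanishes identically, and (\ref{eq_gauge}) is proved. In terms of the coefficients, the identity is equivalent to
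\begin{align}
Q_2(x,s)&=F_s\,Q_1(x,F)+(F_{ss}/F_s)\Id,\label{eq_F1}\\
d_xF_s+F_s\,Q_1(x,F)\,d_xF&=F_s\,d\log\phi,\label{eq_F2}\\
\square_gF+\ip{Q_1(x,F)\,d_xF}{d_xF}&=0.\label{eq_F3}
\end{align}

Suppose now that $\phi=1$. Then (\ref{eq_F2}) is a linear homogeneous equation in $s$ for $d_xF$, with zero initial value. So $d_xF=0$. Each component of $\W$ meets $\Sigma$, hence $F=s$ near $\W\times\{0\}$, and $Q_1=Q_2$ there by (\ref{eq_F1}). This proves Theorem \ref{thm_w}. It also reduces the last part of Theorem \ref{thm_g} to showing that $\phi=1$.

\begin{remark}
If $\mathcal N_0,\mathcal N_1$ are null, then (\ref{eq_F1}) gives $\Psi^*\mathcal M_2=\phi^{3+4/(n-1)}\mathcal M_1$ modulo null forms. For $n=3$ this is the fifth power found in \cite[Section 7]{UZ}. So $\phi=1$ also follows when $\Psi^*\mathcal M_2=\mathcal M_1$ is nowhere null.
\end{remark}

\subsection{The conformal factor}
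If both metrics are Ricci flat, then $\chi=\phi^{-2/(n-1)}$ satisfies $2\chi\nabla^2\chi=\ip{d\chi}{d\chi}g$. Along any curve this is a homogeneous ordinary differential equation for $d\chi$. Since $d\chi=0$ on $\Sigma$, we get $\phi=1$. For the other case we need a version of H\"ormander's uniqueness theorem \cite[Chapter 28]{H} for overdetermined systems.

\begin{lm}\label{lm_ucp}
Let $P_0=\square_g,P_1,\dots,P_m$ be second order operators with smooth real coefficients. Suppose that their principal symbols $p_k$ have no common nonzero real zero at $x_0$. Let $z$ be smooth with $|P_kz|\le C(|z|+|dz|)$ for all $k$. If $z$ vanishes on one side of a smooth hypersurface through $x_0$, then it vanishes near $x_0$.
\end{lm}

\begin{proof}
Choose $\psi$ with $\psi(x_0)=0$, $d\psi(x_0)\neq0$, and $\psi<0$ on $\supp z\setminus\{x_0\}$ near $x_0$. Put $\varphi=e^{\kappa\psi}$ and $q_k(x,\xi)=p_k(x,\xi+i\,d\varphi)$. The common zeros of the $p_k$ at $x_0$ of the form $\zeta=\xi+i\,d\psi$ form a compact set. On this set $\ip\zeta{d\psi}\neq0$. Otherwise $d\psi$ would be lightlike and $\xi$ parallel to it, so $d\psi$ would be a real common zero. Hence, at the common zeros of the $q_k$ over $x_0$,
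\[
\{\operatorname{Re}q_0,\operatorname{Im}q_0\}\ge c\kappa^4-C\kappa^3>0
\]
for $\kappa$ large. For large $K$ and $x$ near $x_0$, it follows that
\[
K\sum_k|q_k|^2+\{\operatorname{Re}q_0,\operatorname{Im}q_0\}\ge c(1+|\xi|)^4.
\]
Split $h^2e^{\varphi/h}P_0e^{-\varphi/h}$ into its symmetric and antisymmetric parts, and apply G{\aa}rding's inequality. For small $h$ and $v$ supported near $x_0$, we obtain
\[
h\|e^{\varphi/h}v\|^2+h^3\|e^{\varphi/h}dv\|^2\le Ch^4\sum_k\|e^{\varphi/h}P_kv\|^2.
\]
Take $v=\chi z$ with a cutoff $\chi$ equal to $1$ near $x_0$, and absorb the lower order terms. On $\supp z\cap\supp d\chi$ we have $\varphi\le1-\delta$ for some $\delta>0$. Letting $h\to0$ shows that $\chi z=0$ where $\varphi>1-\delta$.
\end{proof}

Assume that $w_1$ has no lightlike eigendirection in $\W$. Let $z=\log\phi$, which vanishes on $E$. If $z\not\equiv0$, some coordinate ball in $D\setminus\supp z$ touches $\supp z$ at a point $x_0\in\W$. Define endomorphisms $Y(x,\tau)$ by
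\begin{equation}\label{eq_Y}
\partial_\tau Y+Q_1(x,\tau)Y=\Id,\qquad Y(x,0)=0,
\end{equation}
and extend them smoothly across $\Sigma$. Then (\ref{eq_F2}) gives $d_xF=Y(x,F)\,dz$. Applying $d$, we get for each small $\tau$
\[
d\big(Y(\cdot,\tau)\,dz\big)=-Y\,dz\wedge(\partial_\tau Y)\,dz\quad\text{near }x_0.
\]
Differentiating (\ref{eq_F3}) at $s=0$ gives $\square_g\phi=0$, that is, $\square_gz=-\ip{dz}{dz}$.

The principal symbols of these equations are $\ip\xi\xi$ and the components of $\xi\wedge Y(x,\tau)\xi$. A real common zero at $x_0$ is a lightlike $\xi$ with $Y\xi=y(\tau)\xi$ for all small $\tau$, where $y=\tau+O(\tau^2)$. By (\ref{eq_Y}) we would have $y\,Q_1\xi=(1-y')\xi$, so $\xi$ would be a lightlike eigendirection. Thus there is no common zero, and by compactness finitely many $\tau$ suffice. Lemma \ref{lm_ucp} now contradicts $x_0\in\supp z$. So $\phi=1$, and Theorem \ref{thm_g} is proved.

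\subsection{Local data}\label{subsec_local}
Recall that the boundary is strictly null-convex if $\partial_rh(v,v)<0$ at $r=0$ for all lightlike tangential $v$. Under this assumption, which is the one in \cite[Theorem 1.2]{UZ}, our results localize.

\begin{pp}
Let both boundaries be strictly null-convex. Let the open sets $(0,T)\times O_j\subset\partial M_j$ be identified with one set $\mathcal V$ by an isometry preserving the time orientation. Suppose that $\Lambda_1f=\Lambda_2f$ on $\mathcal V$ for small $f\in C_c^\infty(\mathcal V)$. Let $y^\pm\in\mathcal V$ satisfy $J_j^+(y^-)\cap J_j^-(y^+)\cap\partial M_j\subset\mathcal V$ for $j=1,2$. Then Theorems \ref{thm_w} and \ref{thm_g} hold with $\W_j=I_j(y^-,y^+)\subset M_j$ and $\Sigma=\W_j\cap\partial M_j$.
\end{pp}

Any diffeomorphism that intertwines the ND maps is such an isometry, since it preserves the principal symbol $\upsilon$; see \cite[Section 7]{UZ}.

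\begin{proof}
Lemma \ref{lm_bdry} is local, so it holds on $\mathcal V$. Attach exteriors to $M_1$ and $M_2$ that agree over a neighborhood in $\mathcal V$ of the two closed diamonds. By strict null-convexity, we can choose them so that the cones of $h(r)$, $r<0$, lie inside those of $h(0)$. Then the projection onto $M_j$ along $r$ maps causal curves to causal curves.

We claim that the two relations $\ll$ agree on $\mathcal V$. Let $y\ll_1y'$, and follow the $t$-line down from $y'$ to a point $y''\in\partial I_1^+(y)$, which lies in $\mathcal V$. If $y''\neq y$, then a null geodesic in $M_1$ joins $y$ to $y''$. By strict null-convexity it meets the boundary only at its endpoints, and transversally. So it carries a singularity of the linearized ND map from $y$ to $y''$; see \cite[Section 6.4]{UZ}. Finite speed of propagation in $M_2$ gives $y\le_2y''$. Hence $y\ll_2y'$, and the claim follows by symmetry.

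Thus $\Sigma$ does not depend on $j$. Let $\Omega_j=\W_j$, and let $X_j$ be its preimage under the projection. This set is open and causally convex, hence globally hyperbolic, and (X1) holds. Property (X2) follows from the claim. The rest of the proof is unchanged.
\end{proof}

\section{The proof of Theorem \ref{thm_ex}}\label{sec_ex}

In this section $(x,y)$ are coordinates on $\mathbb T\times\mathbb T^{n-1}$, where $\mathbb T=\R/10\mathbb Z$ and $|x|\le5$. Let $N$ be the complement of the open unit ball centered at $(5,0)$, and let $S=\{|x|\le1\}$. Fix $m\in C_c^\infty(-2,2)$ with $0\le m\le1$ and $m=1$ on $[-1,1]$. For functions $a,\beta\in C_c^\infty(-1,1)$ of $x$ with $|a|<1$, put
\[
g_{a,\beta}=(1+a)^{\frac1{n-1}}\Big(-dt^2+(dx+m\,dt)^2+\frac{(dy_1-\beta\,dt)^2}{1+a}+\sum_{k\ge2}dy_k^2\Big).
\]
Near $\partial N$ we replace the Euclidean spatial metric by a fixed one for which $\partial N$ is strictly convex. Then $\partial M$ is strictly null-convex.

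The vector field $\partial_t-(m+\frac12)\partial_x+\beta\partial_{y_1}$ is timelike on $\{|x|\le2\}$. Its integral curves leave this set in bounded time, in both directions. Outside it the metric is a static product. Hence $\W\supset(T_0,T-T_0)\times N$ for some $T_0$. In $S$ the hypersurfaces $\{x=\mathrm{const}\}$ are null, with generator $Z=\partial_t+\beta(x)\partial_{y_1}$, and
\begin{equation}\label{eq_box}
(1+a)^{\frac1{n-1}}\square_{g_{a,\beta}}=2Z\partial_x-Z^2+\beta'\partial_{y_1}+\Delta_y+a\,\partial_{y_1}^2.
\end{equation}

\subsection{The proof of (a)}
Let $\beta$ be even with $\beta'(\frac12)\neq0$. Let $a$ be odd, with $a\le0$ for $x\le0$ and $\max\supp a=\frac12$. We take $g_1=g_{0,\beta}$ and $g_2=g_{a,\beta}$.

Let $\mathcal U$ be the Fourier--Laplace multiplier in $(t,y)$ that multiplies $e^{\tau t+i\eta\cdot y}$, $\operatorname{Re}\tau\ge1$, by
\[
\exp\Big(\frac{\eta_1^2}2\int_{-1}^x\frac{a(x')\,dx'}{\tau+i\beta(x')\eta_1}\Big),\qquad|x|\le1.
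\]
The integrand is odd, so the integral may be taken over $[-1,-|x|]$, where its real part is nonpositive. Thus the multiplier has modulus at most $1$, and it equals $1$ for $|x|\ge\frac12$. It is holomorphic in $\tau$, and its $x$-derivatives are polynomially bounded. By the Paley--Wiener theorem $\mathcal U$ is causal. So it acts on smooth functions on $S\cap\{t<T\}$ that vanish for $t<0$, and it preserves real functions.

The operator $\mathcal U$ commutes with $\partial_t$, $\partial_y$ and functions of $x$, and $[2Z\partial_x,\mathcal U]=-a\,\partial_{y_1}^2\mathcal U$. By (\ref{eq_box}),
\[
(1+a)^{\frac1{n-1}}\square_{g_2}\,\mathcal U=\mathcal U\,\square_{g_1}\quad\text{in }S.
\]
Let $w$ vanish on $S$, and let $u$ solve (\ref{eq_main}) for $g_1$. Replacing $u$ by $\mathcal Uu$ in $S$, we obtain the solution for $g_2$. It is unchanged near the boundary, so $\Lambda_1=\Lambda_2$.

Suppose that $\Psi:\W_1\to\W_2$ is a conformal diffeomorphism fixing $\Sigma$. Then $d\Psi=\Id$ on $\Sigma$, so $\Psi$ preserves each short null geodesic issuing from $\Sigma$. A point near $\Sigma$ is the intersection of two of them, so $\Psi$ is the identity near $\Sigma$. In dimension at least three, conformal maps and conformal Killing fields on a connected manifold are determined by their $2$-jets at one point \cite{Ko}. Hence $\Psi$ is the identity on $\{T_0<t<T-T_0,\ |x|\ge\frac12\}$. For the same reason, near a point of this set with $x=\frac12$, it preserves the Killing fields $\partial_t$ and $\partial_{y_k}$. So it has there the form
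\[
\Psi(t,x,y)=(t+t_0(x),\,x_0(x),\,y+y_0(x)).
\]
It preserves the null generators of the level sets of $x$. Thus $\beta(x_0(x))=\beta(x)$, and $x_0(x)=x$. Since $dx$ is lightlike, $\Psi$ then preserves the conformally invariant quantity $g(\partial_{y_1},\partial_{y_1})\ip{dx}{dt}_g$. This quantity is $1$ for $g_1$ and $(1+a)^{-1}$ for $g_2$. So $a=0$ near $\frac12$, which is a contradiction.

\subsection{The proof of (b)}
Take $g_1=g_{0,0}$, which equals $2\,dt\,dx+dx^2+|dy|^2$ in $S$. The metrics $g_{0,\beta}$ play no further role. We identify $T^*S$ with Minkowski space by a parallel frame, chosen so that the given eigendirection is $dx$. This is the meaning of the hypothesis in (b): the prescribed family $Q(s)$ is placed in $S$ so that
\[
Q_1(s)\,dx=k(s)\,dx\quad\text{for small }s,
\]
and $Q_1$ is arbitrary outside $S$. An example satisfying the assumptions of \cite[Theorem 1.2]{UZ} on all of $M$ is $w_1=u^2(\partial_{y_1}u)^2$.

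Let $\phi=\phi(x)>0$ be nonconstant, with $\phi-1\in C_c^\infty(-1,1)$. Solve $Y'+kY=1$, $Y(0)=0$, and let $F(x,\cdot)$ be the flow of $Y(s)\partial_s$ at time $\log\phi(x)$. Then
\[
F(x,0)=0,\qquad F_s(x,0)=\phi,\qquad d_xF=Y(F)\,d\log\phi,
\]
and $F=s$ wherever $\phi=1$. Differentiating the last formula in $s$ gives (\ref{eq_F2}). Equation (\ref{eq_F3}) holds because $dx$ is a lightlike eigenvector and $\square_{g_1}$ annihilates functions of $x$ in $S$. Put $g_2=\phi^{4/(n-1)}g_1$, and define $Q_2$ by (\ref{eq_F1}) for small $s$. Then (\ref{eq_gauge}) holds on $M$ with $\Psi$ the identity, so $\Lambda_1=\Lambda_2$.

With $\chi=\phi^{-2/(n-1)}$, the Ricci tensor of $g_2$ in $S$ is $(n-1)\chi^{-1}\chi''dx^2$. At some point of $\W_2$ it is therefore a nonzero nilpotent endomorphism. The metric $g_1$ is locally the product of a Lorentzian surface and a flat space, or of a line and a Riemannian manifold. Its Ricci endomorphism is thus diagonalizable everywhere. So $\W_1$ and $\W_2$ are not isometric. \qed

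\begin{remark}
Both examples use a closed hypersurface that does not separate $N$. We do not know whether such examples exist when $N$ is a ball.
\end{remark}

\end{document}
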